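\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\IM}{I^{\mathcal{M}}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Periods of Multiple Polylogarithm Motives on Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the motive on $\Mb_{0,n+3}$ which Goncharov--Manin and Wang attach to a convergent iterated integral of length $n$. As a framed motive, it is equivalent to the relative cohomology of an explicit smooth affine variety, and we identify the latter with the part of the motivic fundamental groupoid spanned by the convergent subwords. Then we show that the motive on the moduli space is much larger, by computing periods over the Stasheff polytope. The periods common to all the motives of length $n$ are exactly the combinations of multiple $\zeta$-values of weight at most $n/2$. For $\zeta(n)$ one gets exactly those with weight plus depth at most $n+1$. We also find all these periods for $Li_n$, and conclude that its motive differs from Deligne's for every $n\geq3$. This answers a question of Wang.
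\end{abstract}

\maketitle

\section{Introduction}
\subsection{Iterated Integrals}
Let $w=a_1\cdots a_n$ be a word whose letters are complex numbers. We write $|w|=n$ for its length and $|w|_a$ for the number of its letters equal to $a$. It is \emph{convergent} if it is empty, or if $a_1\neq0$ and $a_n\neq1$. A \emph{subword} is a word obtained by deleting any set of letters. A \emph{path} for $w$ is a smooth map $\gamma:[0,1]\to\C$ from $0$ to $1$, with nonzero derivative at both ends, such that $\gamma((0,1))$ contains no letter of $w$. It is \emph{simple} if it is a smooth embedding. For convergent $w$ put
\[
I_\gamma(w)=\int_{0<s_1<\dots<s_n<1}\frac{d\gamma(s_1)}{\gamma(s_1)-a_1}\wedge\dots\wedge\frac{d\gamma(s_n)}{\gamma(s_n)-a_n}.
\]
We omit $\gamma$ for the straight path, and write $I(t;w;1)$ for the same integral along $[t,1]$. Up to sign, all multiple polylogarithms have this form \cite{Gon}. For example, $Li_n(z)=-I(a0^{n-1})$ with $a=z^{-1}$, and
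\[
\zeta(k_1,\dots,k_r)=\sum_{0<m_1<\dots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}=(-1)^rI(10^{k_1-1}\cdots10^{k_r-1}).
\]
This multiple $\zeta$-value has weight $k_1+\dots+k_r$ and depth $r$; the number $1$ has weight and depth $0$. We denote by $\Z_k$, $\Z_{\leq k}$ and $\Z^{[k]}$ the $\Q$-spans of the multiple $\zeta$-values with, respectively,
\[
\text{weight}=k,\qquad \text{weight}\leq k,\qquad \text{weight}+\text{depth}\leq k .
\]

For a Hodge-Tate structure $H$, let $\omega_k(H)$ be the $\Q$-space of elements of $F^kH_\C\cap W_{2k}H_\C$ whose image in $Gr^W_{2k}H_\C$ lies in $(2\pi i)^kGr^W_{2k}H_\Q$. The functor $\omega=\bigoplus_k\omega_k$ is exact. For a mixed Tate motive over $\Q$ it is the de Rham realization.

Let $\Sigma$ be the set of letters of $w$. Let $\mathcal O(\pi_1)$ be the ring of functions on the unipotent torsor of paths from $0$ to $1$ in $\A^1-\Sigma$, with unit tangential base points where necessary. It is a union of Hodge-Tate structures. The words of length $k$ in $\Sigma$, seen as functions on paths by iterated integration, are a basis of $\omega_k$, and the rational structure consists of the functions with rational values. If $\Sigma$ lies in a number field $F$, it comes from a union of mixed Tate motives over $F$ \cite{DG}. We denote by $\Pi(w)\subset\mathcal O(\pi_1)$ the span of the convergent subwords of $w$.

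\subsection{Moduli Spaces}
Let $V=\{0,1,\dots,n+1\}$ and $S=V\cup\{\infty\}$. We place the marked points at $t_0=0,t_1,\dots,t_n,t_{n+1}=1$ and $\infty$. The closure $\Phi_n$ in $\Mb_{0,S}$ of the simplex $\Delta_n=\{0<t_1<\dots<t_n<1\}$ is a Stasheff polytope. Let $B=B_n$ be the Zariski closure of its boundary. We abbreviate $H^*(Z,Z\cap B;\Q)$ to $H^*(Z,B)$. For a convergent word $w$, let $A_S(w)$ be the polar divisor of $\Omega(w)=\bigwedge_j dt_j/(t_j-a_j)$, and put
\[
\IM(w)=H^n(\Mb_{0,S}-A_S(w),B).
\]
The main theorem of Wang \cite{Wa}, which extends that of Goncharov and Manin \cite{GM}, says that $\Omega(w)$ and the relative cycle $[\gamma]$ of a simple path make $\IM(w)$ a framed Hodge-Tate structure with period $I_\gamma(w)$, and a framed mixed Tate motive when the letters are algebraic. In particular $I_\gamma(w)$ lies in the \emph{period space}
\[
\Per_\gamma(w)=\{\langle\xi,[\gamma]\rangle \mid \xi\in\omega(\IM(w))\}\subset\C .
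\]

\subsection{Main results}
Wang's theorem does not say what the motive is. Wang computed it for the dilogarithm, found Deligne's mixed Hodge structure, and asked whether the same happens for $Li_n$ with $n\geq3$, expecting that it does not.

In section 2, we prove a purity lemma for cohomology relative to a part of $B$. In section 3, we use it to remove poles from an integral at the price of raising the dimension. In section 4, we identify the framed motive for every word. Let $X(w)$ be the spectrum of the subring of $\C(t_1,\dots,t_n)$ generated over $\C$ by the $t_k$ and by
\begin{equation}\label{gens}
\frac1{t_k-a_k}\ \ (a_k\neq0,1),\quad \frac{t_j}{t_k}\ \ (j<k,\ a_k=0),\quad \frac{1-t_j}{1-t_k}\ \ (j>k,\ a_k=1).
\end{equation}
On $X(w)$, we let $B$ denote the zero set of $t_1(t_2-t_1)\cdots(t_n-t_{n-1})(1-t_n)$.

\begin{theorem}\label{thm1}
Let $w$ be a convergent word of length $n\geq1$.

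(a) The variety $X(w)$ is smooth, and $H^i(X(w),B)=0$ for $i\neq n$. Every path $\gamma$, simple or not, defines a class $[\gamma]\in H_n(X(w),B)$. Pairing with these classes gives an isomorphism of Hodge-Tate structures
\[
H^n(X(w),B)\cong\Pi(w),\qquad \Omega(w)\mapsto w .
\]
So the rank is the number of distinct convergent subwords $u$ of $w$, and the period matrix has the entries $I_\gamma(u)$.

(b) There are morphisms of Hodge-Tate structures $\IM(w)\to H\leftarrow\Pi(w)$ which respect the form $\Omega(w)$ and the cycles of all simple paths. Hence $\IM(w)$ and $\Pi(w)$ are equivalent as framed objects.

(c) If the letters lie in a number field $F$, then (a) and (b) hold for mixed Tate motives over $F$.
\end{theorem}

In section 5, we bound the period spaces from above. Together with sections 2 and 3, this gives the next two theorems.

\begin{theorem}\label{thm2}
(a) The intersection of the spaces $\Per_\gamma(w)$, over all convergent words of length $n$ and all simple paths, is exactly $\Z_{\leq n/2}$.

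(b) Let $w$ be the word of a multiple $\zeta$-value of weight $n$ and depth $r$. Then $W_{n-1}\IM(w)\cong W_{n-1}H^n(\Mb_{0,S},B)$ depends only on $n$, and
\[
\Z_{\leq n/2}\subset\Per(w)\subset\Z^{[n+r]}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $n\geq2$.

(a) For the motive of $Li_n(z)$, with $a=z^{-1}\in\C-[0,1]$, we have
\[
\Per(a0^{n-1})=\Z^{[n]}+\sum_{2j+|u|+|u|_1\leq n-1}\Z_j\cdot I(au),
\]
where $u$ runs over the words in $0,1$ which do not end in $1$, including the empty word.

(b) For the motive of $\zeta(n)$, we have $\Per(10^{n-1})=\Z^{[n+1]}$.
\end{theorem}

Deligne's polylogarithm has rank $n+1$. Let $f_1=f_2=1,f_3=2,\dots$ be the Fibonacci numbers.

\begin{corollary}\label{cor1}
For $n\geq3$ and all $a\neq0,1$, the rank of $\IM(a0^{n-1})$ is at least $f_{n+1}+2>n+1$, so it is not isomorphic to Deligne's polylogarithm. For $n\geq4$, the variation $\IM(a0^{n-1})$ does not even lie in the Tannakian category generated by Deligne's variation.
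\end{corollary}

For a general word we do not determine $\Per_\gamma(w)$, and we do not compute the exact rank of $\IM(w)$.

\begin{remark}
Theorem \ref{thm1}(a) belongs to a line of results starting with Beilinson's description of the unipotent fundamental groupoid \cite{Gon,DG}. Terasoma \cite{Te} treated the variety in which both $0$ and $1$ are poles of every variable, and our proof follows his plan. For $w=a0^{n-1}$, the pair $(X(w),B)$ is the one which Dupont and Fres\'an \cite{DF} proved to give the polylogarithm motive, over the base $\mathbb P^1_{\mathbb Z}-\{0,1,\infty\}$. Tur-Dorvault \cite{TD} constructs the whole groupoid at tangential base points by logarithmic geometry. Dupont \cite{Du} computes weight-graded pieces of pairs in which every boundary divisor belongs to $A$ or to $B$, and Brown \cite{Br4} studies the extreme weights on $\Mb_{0,S}$. The additional periods in Theorems \ref{thm2} and \ref{thm3} come from the boundary divisors which belong to neither $A$ nor $B$.
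\end{remark}

\section{Geometry of the pair $(\Mb_{0,S},B_n)$}
For a finite set $E$ put $\Mb(E)=\Mb_{0,E\sqcup\{\infty\}}$. We recall some facts from \cite{Ke}. The boundary is a normal crossing divisor with components $D_T$, where $T\subsetneq E$ and $|T|\geq2$. Two components meet if and only if the two sets are nested or disjoint. We have $D_T\cong\Mb(E/T)\times\Mb(T)$. For any $\rho\in T$, the product of the forgetful maps to $\Mb((E-T)\cup\{\rho\})$ and to $\Mb(T)$ is a retraction $\Mb(E)\to D_T$.

On $\Mb_{0,S}=\Mb(V)$, the divisor $B$ is the union of the $D_T$ for which $T$ is an interval \cite{GM}. Let $Y_n$ be the complement of all $D_T$ with $0,n+1\in T$. The map $\beta=(t_1,\dots,t_n):Y_n\to\A^n$ is proper. A \emph{face} is a non-empty intersection of components of $B\cap Y_n$, or $Y_n$ itself. A \emph{flat} is a non-empty intersection of hyperplanes $t_i=t_j$ ($i,j\in V$) in $\A^n$, or $\A^n$ itself. We write $\Q_Z$ for the constant sheaf on $Z$ extended by zero, and we use Saito's derived category of mixed Hodge modules \cite{Sa}.

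\begin{lemma}\label{decomp}
For every face $\mathsf F$, the complex $R\beta_*\Q_{\mathsf F}$ is a direct sum of complexes $\Q_Z(-d)[-2d]$, with $Z$ a flat and $d\geq0$. In particular $H^i(Y_n)$ is pure of weight $i$.
\end{lemma}
\begin{proof}
Stratify $\A^n$ by the coincidences among the $t_i$. Over each stratum, $\mathsf F$ is empty or a trivial bundle whose fiber is a product of spaces $\Mb(E)$. So on each stratum $R^{2d}\beta_*\Q_{\mathsf F}$ is a sum of copies of $\Q(-d)$, and the odd direct images vanish. By the decomposition theorem, $R\beta_*\Q_{\mathsf F}$ is then a sum of shifted intersection complexes of flats with these constant coefficients. The flats are smooth, so these are the complexes in the statement.
\end{proof}

The retractions above are used in \cite{Br1,To} to regularize primitives. Here we use them as one uses degeneracy maps in the Dold--Kan correspondence.

\begin{lemma}\label{pure}
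Let $T\subset\mathbb Z$ be a finite set which is not an interval, and let $E$ be a partition of $T$ into at least two blocks. Let $B_E\subset\Mb(E)$ be the union of the $D_I$ such that the union of the blocks in $I$ is an interval. Then $H^*(\Mb(E),B_E)\to H^*(\Mb(E))$ is injective. So $H^i(\Mb(E),B_E)$ is pure of weight $i$, and zero for odd $i$.
\end{lemma}
\begin{proof}
Order these intervals by increasing left end, and for equal left ends by decreasing length. Fix $I$, and let $B'$ be the union of the $D_J$ with $J$ before $I$. Let $r$ be the retraction onto $D_I$ for which $\rho$ is the block containing the left end of $I$.

We claim that $r(B')\subset B'$. Let $J$ come before $I$. If $J$ is disjoint from $I$, then $r(D_J)\subset D_J$. Otherwise $\rho\in J$ and $J\not\subset I$. Then $I\cup J$ is an interval, so it is not all of $E$, and it comes before $I$. The first component of $r$ maps $D_J$ into the divisor indexed by $(J-I)\cup\{\rho\}$. Hence $r(D_J)\subset D_{I\cup J}$, which proves the claim.

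Therefore $H^*(\Mb(E),B')\to H^*(D_I,D_I\cap B')$ is surjective. By the exact sequence of the triple, $H^*(\Mb(E),B'\cup D_I)\to H^*(\Mb(E),B')$ is injective. Now use induction on $I$.
\end{proof}

Let $U\subset\Mb_{0,S}$ be open, let $N$ be a union of divisors $D_T$ with $T$ not an interval, and let $j:U-N\to U$ be the inclusion. Put
\[
G^k_q=\mathbb H^k(U,\Q_{U-B}\otimes\tau_{\leq q}Rj_*\Q).
\]
Then $G_0^k=H^k(U,B)$. Since $N\cup B$ has normal crossings, $G_q^k=H^k(U-N,B)$ if no $q+1$ components of $N$ meet, and there are exact sequences of mixed Hodge structures
\begin{equation}\label{res}
\cdots\to G^k_{q-1}\to G^k_q\to\bigoplus_D H^{k-q}(D\cap U,B)(-q)\to G^{k+1}_{q-1}\to\cdots,
\end{equation}
where $D$ runs over the non-empty intersections of $q$ components of $N$.

\begin{proposition}\label{low}
For every such $N$ and every $k$, the map
\[
W_{k-1}H^k(\Mb_{0,S},B)\to W_{k-1}H^k(\Mb_{0,S}-N,B)
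\]
is an isomorphism.
\end{proposition}
\begin{proof}
Let $q\geq1$. A stratum $D$ in (\ref{res}) has one factor for each component of its generic curve. Fix a component and one of its nodes. Let $T\subset S$ be the set of labels on the same side of the node as that component. It is not an arc for the cyclic order of $S$. After cutting the circle at a label outside $T$, it is a set of integers which is not an interval. The other special points of the component give a partition $E$ of $T$, and the factor is $\Mb(E)$.

Each component of $B$ which meets $D$ cuts out a boundary divisor of one factor. So $(D,D\cap B)$ is the product of the pairs $(\Mb(E),B_E)$, and $H^i(D,B)$ is pure of weight $i$ by Lemma \ref{pure}. By (\ref{res}), the kernel and cokernel of $G^k_{q-1}\to G^k_q$ have weights $\geq k$.
\end{proof}

\section{The meromorphic forms and the removal of their poles}
\subsection{Admissible divisors}
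\begin{definition}
A divisor $A\subset Y_n$ is admissible if it is a union of divisors $D_T$, with $T$ not an interval, and of fibers $\{t_j=a\}$ with $a\neq0,1$.
\end{definition}

Such a divisor need not have normal crossings: the fibers $t_i=a$, $t_j=a$, $t_k=a$ meet in codimension $2$, inside $D_{\{i,j,k\}}$. However, for each face $\mathsf F$, the smooth variety $\mathsf F-A$ is stratified by products of complements of hyperplane arrangements. By the Gysin and Mayer--Vietoris triangles, $H^n(Y_n-A,B)$ is therefore Hodge-Tate. It is a mixed Tate motive over any number field containing the numbers $a$.

Let $\gamma$ be a simple path avoiding the numbers $a$. The cross-ratios embed $\Mb_{0,S}$ in a product of projective lines, and a stratum is determined by the cross-ratios which vanish on it. The function $(\gamma(s)-\gamma(s'))/(s-s')$ is smooth and nowhere zero on $[0,1]^2$. So applying $\gamma$ to all coordinates multiplies each cross-ratio by a nowhere vanishing function on $\Phi_n$. This map therefore extends to $\Phi_n\to Y_n-A$ and preserves the strata. It defines $[\gamma]\in H_n(Y_n-A,B)$, whose boundary along $D_{\{c,c+1\}}\cap Y_n\cong Y_{n-1}$ is again $\pm[\gamma]$. We put
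\[
\Per_\gamma(A)=\langle\omega(H^n(Y_n-A,B)),[\gamma]\rangle .
\]
Clearly $\Per_\gamma(A)\subset\Per_\gamma(A')$ if $A\subset A'$.

\subsection{The forms}
Consider $\Omega=\bigwedge_{j=1}^n d\log(t_j-c_j)$, where $c_j$ is either a constant different from $0,1$, or some $t_i$ with $i\in V-\{j\}$. Join $j$ to $i$ when $c_j=t_i$, and suppose that the resulting graph $\Gamma$ on $V$ has no cycle.

\begin{lemma}\label{forms}
Suppose that an admissible divisor $A$ contains $\{t_j=c_j\}$ for each constant $c_j\neq0,1$, and $D_T\cap Y_n$ for each $T$ which spans a connected subgraph of $\Gamma$. Then $\Omega$ defines an element of $\omega_n(H^n(Y_n-A,B))$.
\end{lemma}
\begin{proof}
Along $D_T\cap Y_n$, the form $dt_1\wedge\dots\wedge dt_n$ vanishes to order $|T|-2$, while $t_i-t_j$ has order $1$ if $i,j\in T$ and order $0$ otherwise. So a pole requires $|T|-1$ edges inside $T$, which means that $T$ is connected. Thus $\Omega$ is regular on $Y_n-A$. It is a logarithmic form of top degree, so it gives a relative class in $F^n$. Finally $Gr^W_{2n}$ injects into $Gr^W_{2n}H^n$ of any dense open subset, and on a small one $(2\pi i)^{-n}\Omega$ is a rational class.
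\end{proof}

It is convenient to allow a letter $*$, which stands for no pole. For a convergent word $w$, let $A(w)\subset Y_n$ be the union of the fibers $\{t_j=a_j\}$ with $a_j\neq0,1,*$, of the $D_{T\cup\{0\}}$ with $\emptyset\neq T\subset\{j\mid a_j=0\}$, and of the $D_{T\cup\{n+1\}}$ with $\emptyset\neq T\subset\{j\mid a_j=1\}$. It is admissible. For words without $*$ we have $Y_n-A(w)=\Mb_{0,S}-A_S(w)$ \cite{Wa}. In general we put $\IM(w)=H^n(Y_n-A(w),B)$ and $\Per_\gamma(w)=\Per_\gamma(A(w))$.

\subsection{Removing poles}
Fix $c\in V$ and $s\geq0$. Replace $c$ by a block $C$ of $s+1$ consecutive labels, and renumber. An admissible divisor $A\subset Y_n$ gives an admissible divisor $A^{(s)}\subset Y_{n+s}$: in each $D_T$ we replace $c$ by $C$ if $c\in T$, and we keep each fiber $\{t_j=a\}$, using the first label of $C$ if $j=c$.

\begin{proposition}\label{remove}
Let $J\subset\{1,\dots,n\}-\{c-1,c,c+1\}$, and let $N$ be the union of the $D_{T\cup\{c\}}$ with $\emptyset\neq T\subset J$. Let $A$ be an admissible divisor with no component $D_T$ such that $T\subset J\cup\{c\}$. Then
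\[
\Per_\gamma(A\cup N)\subset\Per_\gamma(A^{(s)})\qquad\text{for all } s\geq|J| .
\]
The inclusion holds for the periods of each $\omega_k$ separately.
\end{proposition}
\begin{proof}
Let $G_q(s)$ denote the groups in (\ref{res}) for $U=Y_{n+s}-A^{(s)}$ and $N^{(s)}$. In $Y_{n+s+1}$, the divisor $D'=D_{\{c,c+1\}}$ is a copy of $Y_{n+s}$. On it, $A^{(s+1)}$, $N^{(s+1)}$ and the union $B'$ of the other components of $B$ cut out $A^{(s)}$, $N^{(s)}$ and $B$. As $D'$ is transversal to $N^{(s+1)}$, the sequence
\[
0\to\Q_{U-B}\to\Q_{U-B'}\to\Q_{(D'\cap U)-B'}\to0
\]
on $U=Y_{n+s+1}-A^{(s+1)}$ gives coboundary maps $\delta:G_q^k(s)\to G_q^{k+1}(s+1)$ compatible with (\ref{res}).

We claim that $\delta$ is zero on the terms $H^*(D\cap U,B)$ for $q\geq1$. Such a $D$ corresponds to a chain $\emptyset\neq T_1\subsetneq\dots\subsetneq T_q\subset J$. By the assumption on $A$, we have $D\cap U=\Mb(T_1\cup C)\times R$, where nothing is removed from the first factor. The intervals contained in $T_1\cup C$ give divisors on the first factor, and the other components of $B$ which meet $D$ give divisors on $R$. Neither $R$ nor these divisors on it depend on $s$, because $C$ is contracted in $R$. So, by the K\"unneth formula, $\delta$ is the tensor product of the identity with a coboundary map between the relative cohomologies of the first factors. The set $T_1\cup C$ is not an interval. By Lemma \ref{pure} these cohomologies lie in even degrees, and the claim follows.

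Thus $\delta G_q(s)$ lies in the image of $G_{q-1}(s+1)$ for $q\geq1$. At most $|J|$ components of $N$ can meet. So for $s\geq|J|$ the image of
\[
\delta^s:H^n(Y_n-A-N,B)\to H^{n+s}(Y_{n+s}-A^{(s)}-N^{(s)},B)
\]
is contained in the image of $H^{n+s}(Y_{n+s}-A^{(s)},B)$. Both images are sub-Hodge structures, so the same holds after applying $\omega_k$. Finally $\langle\delta\xi,[\gamma]\rangle=\pm\langle\xi,[\gamma]\rangle$.
\end{proof}

Taking $c=n+1$ or $c=0$, we obtain:

\begin{corollary}\label{words}
Let $w$ be a convergent word. Form $w'$ by replacing every $1$ by $*$ and adding at least $|w|_1$ letters $*$ on the right, or by replacing every $0$ by $*$ and adding at least $|w|_0$ letters $*$ on the left. Then $\Per_\gamma(w)\subset\Per_\gamma(w')$.
\end{corollary}

\begin{corollary}\label{lower}
We have $\Z^{[n]}\subset\Per(*0^{n-1})$, and $\Z_{\leq n/2}\subset\Per_\gamma(w)$ for every convergent word $w$ of length $n$ and every simple path $\gamma$.
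\end{corollary}
\begin{proof}
Let $u$ be a convergent word in $0,1$. Then $I(u)\in\Per(u)$ by Lemma \ref{forms}; for the empty word, $Y_0$ is a point. If $|u|+|u|_1\leq n$, removing the letters $1$ gives a word of length $n$ in $0,*$ which begins with $*$. Its divisor is contained in $A(*0^{n-1})$. If $2|u|\leq n$, removing both letters gives $I(u)\in\Per(*^n)$. Any two simple paths from $0$ to $1$ are isotopic in $\C$, so $\Per(*^n)=\Per_\gamma(*^n)\subset\Per_\gamma(w)$.
\end{proof}

\section{Affine multiple polylogarithm motives}
For the induction we need a slightly more general variety. Let $\mathbf\Sigma=(\Sigma_1,\dots,\Sigma_n)$ be a sequence of finite subsets of $\C$. Define $X=X(\mathbf\Sigma)$ by adjoining the functions (\ref{gens}) for all $a_k\in\Sigma_k$. A subword of $\mathbf\Sigma$ is a word $b_1\cdots b_q$ such that $b_i\in\Sigma_{j_i}$ for some $j_1<\dots<j_q$. To these data we attach the \emph{monomial} $\bigwedge_i dt_{j_i}/(t_{j_i}-b_i)$, which we call convergent if the word is.

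\subsection{The cohomology of $X$}
For $x\in X$, let $k(x)$ be the largest $k$ with $0\in\Sigma_k$ and $t_k(x)=0$, or $0$ if there is none. Let $l(x)$ be the smallest $l$ with $1\in\Sigma_l$ and $t_l(x)=1$, or $n+1$ if there is none. Then $t_j(x)=0$ for $j\leq k(x)$ and $t_j(x)=1$ for $j\geq l(x)$, so $k(x)<l(x)$. Consider the open sets
\[
X_{k,l}=\{x\mid k(x)\leq k,\ l(x)\geq l\}.
\]
Those with $k<l$ cover $X$, and they have the following coordinates. For $j\leq k$ let $y_j=t_j/t_{j'}$, where $j'$ is the first index in $(j,k]$ with $0\in\Sigma_{j'}$, or $y_j=t_j$ if there is none. For $j\geq l$ define $y_j$ symmetrically from the $1-t_j$. For $k<j<l$ let $y_j=t_j$. The ring of $X_{k,l}$ is obtained from $\C[y_1,\dots,y_n]$ by inverting the $t_j-a$ with $a\in\Sigma_j$, except those with $a=0$, $j\leq k$ or $a=1$, $j\geq l$. Hence $X$ is smooth.

\begin{lemma}\label{monomials}
The convergent monomials are regular on $X$ and form a basis of its de Rham cohomology.
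\end{lemma}
\begin{proof}
All monomials form a basis for $X_{0,n+1}=\prod_j(\A^1-\Sigma_j)$. We first show by induction on $k$ that the monomials which do not begin with $dt_j/t_j$, $j\leq k$, are regular on $X_{k,n+1}$ and form a basis there. We may assume $0\in\Sigma_k$. The complement of $X_{k-1,n+1}$ is the smooth divisor
\[
E_k=\{y_k=0\}\cong\A^{k-1}\times\prod_{j>k}(\A^1-\Sigma_j).
\]
At its generic point, and for $j\leq k$, the form $dt_j/t_j$ is logarithmic, while $dt_j/(t_j-b)$ with $b\neq0$ is $t_k$ times a logarithmic form. So the monomials in question are regular along $E_k$. The other basis elements for $X_{k-1,n+1}$ begin with $dt_k/t_k$, and their residues form a basis of $H^*(E_k)$. The Gysin sequence completes the step.

Next we pass from $X_{n,n+1}$ to $X_{n,1}=X$ by decreasing $l$. If $1\in\Sigma_l$, the complement of $X_{n,l+1}$ in $X_{n,l}$ is a smooth divisor $E'_l$. It is the product of $\A^{n-l}$ with the variety $X_{l-1,l}$ for $(\Sigma_1,\dots,\Sigma_{l-1})$, whose cohomology was just computed. The basis elements ending with $dt_l/(t_l-1)$ have residues forming a basis of $H^*(E'_l)$, and the others are regular along $E'_l$. We conclude as before.
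\end{proof}

\subsection{The relative cohomology}
Put $B^0=\{t_1=0\}$ and $B^n=\{t_n=1\}$. For $0<i<n$, let $B^i$ be the zero set of
\[
g_i=\frac{t_{i+1}-t_i}{t_k(1-t_l)},
\]
where $k$ is the first index $>i$ with $0\in\Sigma_k$ (or $n+1$), and $l$ is the last index $\leq i$ with $1\in\Sigma_l$ (or $0$). This function is regular, because $t_kg_i$ and $(1-t_l)g_i$ are regular and $t_k$, $1-t_l$ have no common zero. We have $B=B^0\cup\dots\cup B^n$.

The function $g_i$ does not vanish identically on any $E_m$ or $E_m'$. So $B^i$ is the closure of the diagonal $t_i=t_{i+1}$ of $X_{0,n+1}$. Setting $t_i=t_{i+1}$ in (\ref{gens}) identifies it with $X(\dots,\Sigma_i\cup\Sigma_{i+1},\dots)$, and the other $g_j$ restrict to the corresponding functions there. For $B^0$, let $X'=X(\Sigma_2,\dots,\Sigma_n)$, let $k$ be the first index $>1$ with $0\in\Sigma_k$ (or $n+1$), and let $y=t_1/t_k$. Then
\[
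B^0=\{(y,x')\in\A^1\times X'\mid y\,t_k(x')=0\},
\]
which retracts to $X'$ by scaling $y$. The same holds for $B^n$.

A proper subset $Q\subset\{0,\dots,n\}$ divides $V$ into blocks, by joining $i$ and $i+1$ for $i\in Q$. We call the blocks of $0$ and $n+1$ outer, and the others inner. Let $\mathbf\Sigma_Q$ be the sequence of the unions of the $\Sigma_j$ over the inner blocks. By the above, $B^Q=\bigcap_{i\in Q}B^i$ projects to $X(\mathbf\Sigma_Q)$ by an $\A^1$-homotopy equivalence. The intersection of all the $B^i$ is empty.

A \emph{marking} by a word $u$ is a set $Q$ together with an order preserving assignment of the letters of $u$ to distinct inner blocks whose sets contain them. Let $C_u(\mathbf\Sigma)$ be the complex with basis the markings, in degree $|Q|$. Its differential adds one element to $Q$, with the usual signs, and a term is zero if it joins two blocks which are each marked or outer.

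A convergent monomial restricts to zero in $H^*(B^Q)$ if two of its variables lie in the same block, or if one lies in an outer block. For the block of $0$, this is because the first factor is $dt_j/(t_j-b)$ with $b\neq0$, which vanishes on $y=0$. Otherwise it restricts to a basis element of Lemma \ref{monomials}. So in the spectral sequence
\begin{equation}\label{ss}
E_1^{p,q}=\bigoplus_{|Q|=p}H^q(B^Q)\Longrightarrow H^{p+q}(X,B),
\end{equation}
the row $q$ is the sum of the $C_u(\mathbf\Sigma)(-q)$ over the convergent subwords $u$ of length $q$.

\begin{lemma}\label{comb}
For any subword $u$ of $\mathbf\Sigma$, the cohomology of $C_u(\mathbf\Sigma)$ is one-dimensional and lies in degree $n-|u|$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\mathbf\Sigma'=(\Sigma_2,\dots,\Sigma_n)$.

Case 1: $u=bu'$ with $b\in\Sigma_1$. The markings in which the block of $1$ carries the first letter span a subcomplex isomorphic to $C_{u'}(\mathbf\Sigma')$. Among the other markings, adding $0$ to $Q$ is a bijection from those with $0\notin Q$ to those with $0\in Q$. So the quotient is acyclic.

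Case 2: $u$ is empty, or its first letter is not in $\Sigma_1$. The markings with $0\in Q$ span a subcomplex isomorphic to $C_u(\mathbf\Sigma')[-1]$. The block $\{1\}$ is never marked, and no marking needs $\Sigma_1$. So among the markings with $0\notin Q$, adding $1$ to $Q$ is a bijection from those with $1\notin Q$ to those with $1\in Q$. Again the quotient is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) By (\ref{ss}) and Lemma \ref{comb}, $H^*(X,B)$ is Hodge-Tate, lies in degree $n$, and has rank equal to the number of convergent subwords.

Let $\Psi$ be the closure of $\Delta_n$ in the variety defined by the sets $\Sigma_j\cap\{0,1\}$. It is compact, since all the generators take values in $[0,1]$ on it. In each chart $X_{k(x),l(x)}$, the set $\Delta_n$ is a product of open simplices, and each $g_i$ is, up to a unit, the equation of a facet. So $\Psi$ is a manifold with corners, and $\Psi\cap B^i$ projects onto the corresponding set for $\mathbf\Sigma_{\{i\}}$, bijectively over $\Delta_{n-1}$.

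Let $\gamma$ be any path. If $0$ is a letter, then $\gamma(s)/s$ is smooth and nowhere zero, and similarly for the letter $1$. Hence applying $\gamma$ to all coordinates extends to a smooth map $\Psi\to X$. It multiplies each $g_i$ by a smooth function, so it preserves each $B^i$. This defines $[\gamma]\in H_n(X,B)$. Pulling back to $B^i$ and taking the coboundary gives morphisms
\[
\delta_i:H^{n-1}(X(\mathbf\Sigma_{\{i\}}),B)\to H^n(X,B),\qquad \langle\delta_i\xi,[\gamma]\rangle=\pm\langle\xi,[\gamma]\rangle .
\]

For a convergent subword $u$ of length $q$, choose a marking in which all inner blocks are marked. By Lemma \ref{monomials}, $\Omega(u)$ is a regular form of top degree on $X(\mathbf\Sigma_Q)$. As in Lemma \ref{forms}, its relative class lies in $\omega_q$. Applying maps $\delta_i$ and adjusting the sign, we get $e_u\in\omega_q(H^n(X,B))$ with $\langle e_u,[\gamma]\rangle=I_\gamma(u)$ for all $\gamma$. Distinct words are linearly independent in $\mathcal O(\pi_1)$, so the $e_u$ are a basis. The map $\xi\mapsto(\gamma\mapsto\langle\xi,[\gamma]\rangle)$ is rational and sends $e_u$ to $u$. It is therefore an injective morphism of Hodge-Tate structures into $\mathcal O(\pi_1)$, with image $\Pi(w)$.

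(b) Let $A'$ be the union of $A(w)$ and of all $D_T$ with $T$ not an interval, and put $H=H^n(Y_n-A',B)$. For $j<k$, the poles of $t_j/t_k$ on $Y_n$ are the $D_T$ with $0,k\in T$ and $j\notin T$. These lie in $A'$. By symmetry, all the functions (\ref{gens}) are regular on $Y_n-A'$. So we have maps of pairs
\[
(Y_n-A(w),B)\longleftarrow(Y_n-A',B)\longrightarrow(X(w),B).
\]
They are the identity in the coordinates $t_j$, so they respect $\Omega(w)$ and $[\gamma]$.

(c) All the varieties and maps above are defined over $F$. The smooth varieties $X(\mathbf\Sigma_Q)$ are stratified by products of punctured affine lines, so $H^n(X(w),B)$ is a mixed Tate motive. The classes $e_u$ are defined over $F$, and the proof of (a) applies to every embedding $F\to\C$. The functor which takes a mixed Tate motive over $F$ to its de Rham realization, together with its Hodge structures at all embeddings, is fully faithful \cite[Proposition 2.14]{DG}. So the map $e_u\mapsto u$ is motivic.
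\end{proof}

\section{Periods of the Classical Polylogarithm Motives}
We use two known results. First, if an admissible $A$ consists of boundary divisors, then $H^n(Y_n-A,B)$ is a mixed Tate motive over $\mathbb Z$ \cite{GM}. Its weights are non-negative and $\Phi_n$ is fixed by complex conjugation. So Brown's theorem (\cite{Br2}, see \cite[\S1.3]{Br3}) gives
\begin{equation}\label{brown}
\langle\omega_k(H^n(Y_n-A,B)),[\Phi_n]\rangle\subset\Z_k .
\end{equation}

Second, let $H$ be an admissible variation of Hodge-Tate structures on $\mathbb P^1-\{0,1,\infty\}$ with constant graded pieces (see \cite{De,BD}). The spaces $\omega(H_t)$ form a constant graded space $\omega(H)$ which trivializes the canonical extension. It is also $\omega$ of the limit mixed Hodge structures $\psi_0H$, $\psi_1H$, $\psi_\infty H$. The connection is
\[
\nabla\xi=N_0\xi\,\frac{dt}t+N_1\xi\,\frac{dt}{t-1},
\]
where $N_0,N_1$ are endomorphisms of $\omega(H)$ of degree $-1$, proportional to the logarithms of the local monodromies. Let $\sigma$ be a rational flat section of the dual. Near a puncture, $\langle\xi,\sigma\rangle$ is a polynomial in the logarithm of the local coordinate, with holomorphic coefficients. Its constant term, the \emph{regularized value}, is the pairing of $\xi$ and $\sigma$ in the limit.

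\subsection{The fibers of $t_1$}
Let $U^n=Y_n-A(*0^{n-1})$, and let $U^n_t$ be its fiber $t_1=t$. For $t\neq0,1$ put
\[
L_m(t)=H^m(U^{m+1}_t,B).
\]
Forgetting the label $0$ and substituting $t_{j+1}=t+(1-t)x_j$ identifies $U_t^{m+1}$ with $Y_m-A(b^m)$, where $b=t/(t-1)$. So $L_m(t)=\IM(b^m)$. For $0<t<1$, the polytope $\Phi_m$ gives a flat section $\sigma$ of the dual. For $\xi\in\omega(L_m)$ write $F_\xi(t)=\langle\xi,\sigma\rangle$.

\begin{proposition}\label{fiber}
Every $F_\xi$ lies in the sum of the spaces $\Z_j\cdot I(t;u;1)$, where $u$ is a word in $0,1$ not ending in $1$ and $2j+|u|+|u|_1\leq m$.
\end{proposition}
\begin{proof}
We use an analogue of the slice filtration of motives (see \cite{HK}).

\emph{Step 1: the filtration.} Let $\mathcal T_d$ be the triangulated category generated by the $\Q_Z(-d)$, for the flats $Z\subset\A^m$. If $Z\cap Z'$ has codimension $e$ in $Z'$, adjunction gives
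\begin{multline}\label{hom}
\Hom(\Q_Z(-d),\Q_{Z'}(-d')[i])\\
=\Hom(\Q(0),R\Gamma(Z\cap Z')(d-d'-e)[i-2e]).
\end{multline}
In polarizable mixed Hodge structures there are no morphisms or extensions from $\Q(0)$ to an object of positive weights, and $\Q(0)$ has no self-extensions. So (\ref{hom}) is zero for $d<d'$. For $d=d'$ it is $\Q$ if $Z'\subset Z$ and $i=0$, and zero otherwise.

Thus the $\mathcal T_d$ form a semiorthogonal decomposition of the category $\mathcal T$ which they generate. Each $K\in\mathcal T$ has a functorial finite tower $\cdots\to K_{\leq d-1}\to K_{\leq d}\to\cdots\to K$ with cones $K_d\in\mathcal T_d$, and $K\mapsto K_d$ is exact. Take $K=R\beta_*\Q_{Y_m-B}$. Resolve $\Q_{Y_m-B}$ by the constant sheaves of the faces and apply Lemma \ref{decomp}. We see that $K\in\mathcal T$, that $K_d=0$ for $d<0$, and that $K_d$ is an iterated extension of complexes $\Q_Z(-d)[-2d-p]$ with $p\geq0$.

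Let $\mathcal W\subset\Gm\times\A^m$ be the set of $(t,x)$ at which all $s_j=t+(1-t)x_j$ are nonzero, and let $\mathcal W'$ be its part over $t\neq1$. For $K'\in\mathcal T$, let $L(K')$ be $R^mt_*$ of the pullback of $K'$ to $\mathcal W'$. In the coordinates $(t,s)$, $\mathcal W'$ is the open set $t\neq1$ of the torus $\mathbb T=\Gm^{m+1}$. A flat becomes a subtorus, given by equations $s_i=s_j$, $s_i=t$, $s_i=1$, and is a trivial bundle over the $t$-line with fiber a power of $\Gm$. So $L(K')$ is a variation of the kind recalled above, its formation commutes with restriction to fibers, and $L(K)=L_m$.

Let $L_{\leq d}\subset L_m$ be the image of $L(K_{\leq d})$. Then $L_{\leq d}/L_{\leq d-1}$ is a subquotient of $L(K_d)$. The latter is built from subquotients of groups $H^{m-2d-p}(\Gm^r)(-d)$, so its weights are at most $2(m-d)$. Hence
\begin{equation}\label{s1}
\omega_k(L_m)=\omega_k(L_{\leq m-k}).
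\end{equation}

\emph{Step 2: the monodromy at $1$.} Formula (\ref{hom}) holds for our subtori both on $\mathbb T$ and on $\mathcal W'$, and for $d=d'$ it gives the same answer. So, for fixed $d$, restriction from $\mathbb T$ to $\mathcal W'$ is an equivalence between the triangulated categories generated by the corresponding sheaves. In particular the pullback of $K_d$ extends to an object of this category on $\mathbb T$. The direct images of that object are local systems on all of $\Gm$. Thus $L(K_d)$ has no monodromy at $1$, and
\begin{equation}\label{s2}
N_1\,\omega(L_{\leq d})\subset\omega(L_{\leq d-1}).
\end{equation}

\emph{Step 3: the value at $1$.} The fiber of $\mathcal W$ over $1$ is $\A^m$. The base change map for nearby cycles gives a morphism of mixed Hodge structures
\[
\lambda:\psi_1L(K')\to\mathbb H^m(\A^m,K'),
\]
natural in $K'$. Topologically it is the restriction to a large polydisc. For all $t$ near $1$, the section $\sigma$ is represented by the same compact set $\Phi_m$. So $\sigma$ has no monodromy at $1$, the function $F_\xi$ is holomorphic there, and
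\[
F_\xi(1)=\langle\lambda\xi,[\Phi_m]\rangle,\qquad F_{N_1\xi}(1)=0 .
\]
Here $\lambda\xi\in\omega(H^m(Y_m,B))$. By (\ref{brown}), $F_\xi(1)\in\Z_j$ for $\xi\in\omega_j(L_m)$. Since the flats are affine spaces, $\mathbb H^m(\A^m,K_{\leq d})$ has weights at most $2d$. Hence
\begin{equation}\label{s3}
F_\xi(1)=0\qquad\text{if }\xi\in\omega_j(L_{\leq d})\text{ and }j>d .
\end{equation}

Now let $\xi\in\omega_k(L_m)$. For $u=u_1\cdots u_q$ put $\xi_u=N_{u_q}\cdots N_{u_1}\xi$. Integrating the connection from $1$ gives
\[
F_\xi(t)=\sum_u(-1)^{|u|}F_{\xi_u}(1)\,I(t;u;1),
\]
where $u$ does not end in $1$. Put $j=k-|u|$. By (\ref{s1}) and (\ref{s2}), $\xi_u$ lies in $\omega_j(L_{\leq m-k-|u|_1})$. By (\ref{s3}), the coefficient $F_{\xi_u}(1)\in\Z_j$ vanishes unless $j\leq m-k-|u|_1$. This is the inequality $2j+|u|+|u|_1\leq m$.
\end{proof}

\subsection{The constant part}
\begin{proposition}\label{const}
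$\Per(*0^{n-1})=\Z^{[n]}$.
\end{proposition}
\begin{proof}
Write $U=U^n$. By Corollary \ref{lower}, we must show that the period of any $\xi\in\omega_k(H^n(U,B))$ lies in $\Z^{[n]}$. For $2k\leq n$ this follows from (\ref{brown}), because $\Z_k\subset\Z^{[2k]}$. Assume $2k>n$.

The fiber $U_0$ is the union of the $D_T\cap U$ with $0,1\in T$ and $n+1\notin T$. Take an intersection of components of $U_0\cup B$, at least one of which lies in $U_0$. Its closure is a product of spaces $\Mb(E)$. The removed divisors with $0,n+1\in T$ affect only the factor carrying $\infty$, and turn it into some $Y_m$. The removed divisors with $0\in T\subset\{0,2,\dots,n\}$ affect only the factor carrying the label $0$. This is a different factor, and it becomes some $Y_{m'}$, with the label $0$ in the role of $\infty$. By Lemma \ref{decomp}, $H^i$ of the intersection is pure of weight $i$. By Mayer--Vietoris, $H^n(U_0,B)$ has weights at most $n$. Therefore $\xi$ lifts to
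\[
\tilde\xi\in\omega_k(\tilde H),\qquad\tilde H=H^n(U,B\cup U_0).
\]

Let $\mathcal C=Rt_{1*}\Q_{U-B-U_0}$ on $\A^1$. Over $\A^1-\{1\}$, the map $t_1$ on $\Mb_{0,S}$ is proper and semistable, and the removed divisors are horizontal and have normal crossings with $B$ and the fibers. So the stalk of $\mathcal C$ at $t\neq1$ is computed on the fiber $U_t$. In particular $\mathcal C_0=0$. The groups
\[
\mathcal N(t)=H^n(U,B\cup U_0\cup U_t),\qquad t\neq1,
\]
are thus the stalks in degree $n$ of $\operatorname{Cone}(R\Gamma(\A^1,\mathcal C)\otimes\Q_{\A^1}\to\mathcal C)[-1]$. This complex of mixed Hodge modules gives a specialization morphism $\tilde H=\mathcal N(0)\to\psi_0\mathcal N$. For small $t>0$ it is
\[
\tilde H\xleftarrow{\ \sim\ }H^n(U,B\cup t_1^{-1}[0,t])\longrightarrow\mathcal N(t),
\]
so it turns the pairing with $\Phi_n$ into the pairing with $\Phi_n\cap\{t_1\geq t\}$.

Forgetting the label $1$ gives maps of pairs $(U^{n+1}_t,B)\to(U,B\cup U_t)$ for $t\neq0,1$. They carry $\sigma$ onto $\Phi_n\cap\{t_1\geq t\}$, and induce a morphism of variations $\mathcal N\to L_n$. Let $\eta\in\omega_k(L_n)$ be the image of $\tilde\xi$ under $\tilde H\to\psi_0\mathcal N\to\psi_0L_n$. Then the period of $\xi$ is the regularized value of $F_\eta$ at $0$.

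By the shuffle product, the regularized value of $I(t;u;1)$ at $0$ lies in $\Z^{[|u|+|u|_1]}$, and $\Z^{[p]}\Z^{[q]}\subset\Z^{[p+q]}$. So Proposition \ref{fiber} completes the proof.
\end{proof}

\subsection{Computation of the Period Spaces}
\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bounds are in Corollary \ref{lower}, and the statement on $W_{n-1}$ is Proposition \ref{low}. In (b), Corollary \ref{words} and Proposition \ref{const} give $\Per(w)\subset\Per(*0^{n+r-1})=\Z^{[n+r]}$.

For (a), suppose that $x\in\Per(b^n)$ for all $b<0$. The set $\omega(L_n)$ is countable, so some $F_\xi$ takes the value $x$ at uncountably many points of $(0,1)$. It is then constant. By Proposition \ref{fiber}, $x=F_\xi(1)\in\Z_{\leq n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Case (a).} We first show that the right side consists of periods. For $\Z^{[n]}$ this is Corollary \ref{lower}. Let $v$ be a convergent word of length $j$ in $0,1$. The integral $I(v)$ equals the integral along $[t_1,1]$ of the word obtained by replacing each $0$ by $t_1$. Also $I(au)=\int_0^1I(t_1;u;1)\,dt_1/(t_1-a)$. By the shuffle product on $[t_1,1]$, the number $I(v)I(au)$ is a sum of integrals over $\Delta_k$, $k=1+j+|u|$, of forms
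\[
d\log(t_1-a)\wedge\bigwedge_{i=2}^kd\log(t_i-c_i),\qquad c_i\in\{t_0,t_1,t_{k+1}\},
\]
with $c_2\neq t_1$ and $c_k\neq t_{k+1}$. The graph of such a form consists of three stars, with centers $0$, $1$ and $k+1$. The last two have $j+|u|_1$ leaves together. Apply Lemma \ref{forms}, and then Proposition \ref{remove} with $c=k+1$ and with $c=1$. As $k+j+|u|_1\leq n$, we can arrive in $Y_n$. What remains is $\{t_1=a\}$ and some $D_T$ with $0\in T\subset\{0,2,\dots,n\}$. These lie in $A(a0^{n-1})$, as required.

Conversely, consider the variation $H(a)=\IM(a0^{n-1})=H^n(U^n-U^n_a,B)$ and its residue morphism to $L_{n-1}(a)(-1)$. For $\xi\in\omega(H)$, the function $P(a)=\langle\xi,[\Phi_n]\rangle$ is holomorphic on $\C-[0,1]$. For $0<a<1$, the continuations of $[\Phi_n]$ from above and from below differ by the tube around $\sigma$. So the jump of $P$ is $2\pi iF_\eta(a)$, where $\eta$ is, up to sign, the residue of $\xi$. Hence
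\[
P(a)-\int_0^1F_\eta(t)\frac{dt}{t-a}
\]
is holomorphic on $\C-\{0,1\}$. It grows at most like a power of a logarithm at $0,1,\infty$, so it is constant. By Proposition \ref{fiber}, the integral lies in the second term of the formula. The constant is $P(\infty)$. The family $\{zt_1\neq1\}\subset U^n\times\A^1$ has fiber $U^n$ at $z=a^{-1}=0$. As in Step 3 above, this gives a morphism $\psi_\infty H\to H^n(U^n,B)$ compatible with $[\Phi_n]$. So $P(\infty)\in\Z^{[n]}$ by Proposition \ref{const}.

\textbf{Case (b).} The upper bound is Theorem \ref{thm2}(b), which also gives $1\in\Per(10^{n-1})$. Consider $\zeta(k_1,\dots,k_r)$ of weight $k$, with $r\geq1$ and $k+r\leq n+1$.

Suppose first that $k_1\geq2$. Then $J=\{k_1+\dots+k_i\mid 1\leq i<r\}$ is contained in $\{2,\dots,k-2\}$. Take $c_1=t_{k+1}$, $c_j=t_k$ for $j\in J$, and $c_j=t_0$ otherwise. In the coordinates $x_i=t_i/t_{i+1}$, the simplex $\Delta_k$ is the unit cube and
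\[
\bigwedge_{j=1}^k d\log(t_j-c_j)=\pm\frac{x_1\cdots x_k}{1-x_1\cdots x_k}\prod_{j\in J}\frac{x_j\cdots x_{k-1}}{1-x_j\cdots x_{k-1}}\bigwedge_{i=1}^k\frac{dx_i}{x_i}.
\]
Expanding the geometric series, we find that its integral is $\pm\zeta(k_1,\dots,k_r)$; the exponent $k_1$ comes from $x_1,\dots,x_{k_1-1}$ and $x_k$. The connected sets of the graph with at least two elements are $\{1,k+1\}$, some sets with $0\in T\subset\{0,2,\dots,k\}$, and the sets $T\cup\{k\}$ with $\emptyset\neq T\subset J$. Apply Lemma \ref{forms}, and Proposition \ref{remove} with $c=k$ and $s=n-k\geq|J|$. The divisor which remains is contained in $A(10^{n-1})$.

For $k_1=1$ we use Hoffman's relation \cite{Ho}: if $l_p\geq2$, then
\[
\sum_{i=1}^p\zeta(l_1,\dots,l_i+1,\dots,l_p)=\sum_{i=1}^p\sum_{h=1}^{l_i-1}\zeta(l_1,\dots,l_{i-1},h,l_i+1-h,l_{i+1},\dots,l_p).
\]
Take $(l_1,\dots,l_p)=(k_2,\dots,k_r)$. All terms have weight $k$, and those on the left have depth $r-1$. On the right, $\zeta(k_1,\dots,k_r)$ occurs once, and every other index has depth $r$ and begins with fewer entries equal to $1$. Induction on the depth, and then on the number of these entries, finishes the proof.
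\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
There are $f_{n+1}$ words $u$ not ending in $1$ with $|u|+|u|_1\leq n-1$. As functions of $a$, the $I(au)$ have the linearly independent jumps $2\pi i\,I(a;u;1)$ across $(0,1)$. So, for all but countably many $a$, the numbers $1$, $\zeta(2)$ and $I(au)$ are linearly independent over $\Q$. For $n\geq3$ they lie in $\Per(a0^{n-1})$. The rank does not depend on $a\neq0,1$, which proves the first statement.

The limit of Deligne's variation at $z=0$ is a direct sum of Tate structures, because $Li_k(0)=0$. The same is then true for every object of the Tannakian category it generates. For such an object, the regularized periods of $\omega_3$ at $z=0$ lie in $(2\pi i)^3\Q$. But for $n\geq4$, the proof of Corollary \ref{lower} gives an element of $\omega_3(\IM(*0^{n-1}))$ with period $\zeta(3)$. Its image in $\IM(a0^{n-1})$ has this nonzero real number as a constant period.
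\end{proof}

\end{document}
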